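# Representations of the Jacobi group and matrix orthogonal polynomials in several variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** The matrix elements of the Jacobi group, which comprises all displacements, rotations and squeezings of $d$ oscillator modes, are studied in the number basis. A necessary and sufficient condition is found for them to be given by matrix orthogonal polynomials in $d$ discrete variables. The minimal matrix size is the number of non-vanishing principal minors of the squeezing matrix, generically $2^d$. The polynomials are bispectral and obey a Rodrigues formula. Their weight matrix is decomposed into irreducible blocks. The irreducible weights, which occur in every size, are classified up to equivalence, and their algebras of difference operators are determined.

## 1. Introduction

The purpose of this paper is to determine exactly when the transition amplitudes of $d$ coupled and driven oscillators are given by matrix orthogonal polynomials (MOPs), and to characterize the polynomials that occur. For one oscillator, Vinet and Zhedanov [1] showed that the matrix elements of the Schrödinger group lead to bispectral $2\times2$ MOPs, and they proposed the two-mode extension for further study. We treat any number of modes and every group element. We also obtain irreducibility and rigidity properties that go beyond [1] when $d=1$. We begin with the setting and the statements.

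### 1.1. The Jacobi group and harmonic oscillators

Let $\mathbb N=\{0,1,2,\dots\}$. We use the Bargmann realization
$$a_i=\partial_i,\qquad a_i^+=x_i,\qquad \theta_i=a_i^+a_i,\qquad |k\rangle=x^k/\sqrt{k!},\quad k\in\mathbb N^d .$$
The Jacobi group is generated by the operators $e^{iH}$, with $H$ Hermitian and of degree at most two in the $a_i,a_i^+$. For $d=1$ it is the Schrödinger group.

It is standard [2] that an element $S$ induces an invertible affine transformation of the $a_i,a_i^+$ of the form
$$b=SaS^{-1}=U(a-Za^+-c),\qquad U(1-Z\bar Z)U^+=1. \tag{1.1}$$
Here $c\in\mathbb C^d$, and the *squeezing matrix* $Z$ is complex symmetric with $\|Z\|<1$. Every such pair $(Z,c)$ occurs. Since $b$ annihilates $\Omega=S|0\rangle$,
$$\Omega=\psi_{0,0}\,e^{Q(x)},\qquad Q(x)=\tfrac12x^TZx+c^Tx,\qquad \psi_{0,0}\ne0. \tag{1.2}$$

### 1.2. The matrix elements: statement of the results

We are concerned with
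$$\psi_{n,k}=\langle k|S|n\rangle,\qquad n,k\in\mathbb N^d.$$
For $I\subset\{1,\dots,d\}$, let $Z_I$ and $c_I$ be the corresponding principal submatrix and subvector. Put $x^I=\prod_{i\in I}x_i$ and $e_I=\sum_{i\in I}e_i$.

Call $I$ *regular* if $\det Z_I\neq0$, the empty set being regular, and let $N$ be the number of regular sets. Call $S$ *admissible* if
$$c_I\notin\operatorname{im}Z_I\quad\text{for every non-regular } I. \tag{1.3}$$
For generic $Z$ this condition is empty and $N=2^d$. For any given $Z$, it only excludes finitely many proper subspaces of vectors $c$.

Let $\Psi(k)$ be the column vector with the $N$ components
$$\Psi_I(k)=\sqrt{k^I}\,\psi_{0,k-e_I},\qquad I\text{ regular}. \tag{1.4}$$
Functions on $\mathbb N^d$ are extended by zero to $\mathbb Z^d$, except that polynomials keep their usual values. To a row of polynomials $P=(P_I)\in\mathbb C[k]^N$ we assign the weighted degree $\delta(P)=\max_I(2\deg P_I+|I|)$.

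**Theorem 1.** *The functions $k\mapsto\psi_{n,k}$, $n\in\mathbb N^d$, are combinations with polynomial coefficients of finitely many fixed functions if and only if $S$ is admissible. In that case the least number of such functions is $N$, and there are unique rows $P_n\in\mathbb C[k]^N$ with*
$$\psi_{n,k}=P_n(k)\Psi(k). \tag{1.5}$$
*These rows have the following properties.*

1. *They form a basis of $\mathbb C[k]^N$, orthonormal for the weight matrix $W(k)=\Psi(k)\Psi(k)^+$.*
2. *One has $|n|\le\delta(P_n)\le2|n|$, and $\delta(P_n)=|n|$ when $N=2^d$.*
3. *They satisfy the $d$ recurrence relations (4.1), the $d$ difference equations (5.4) and the Rodrigues formula (5.5).*

Square matrix polynomials are obtained by stacking rows. Fix any factorization $N=N_1\cdots N_d$, the natural one for $N=2^d$ being $N_i=2$. Let $\mathcal P_m$ be the $N\times N$ matrix whose rows are the $P_n$ with $\lfloor n_i/N_i\rfloor=m_i$ for all $i$.

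Two weights $W,W'$ are *equivalent* if $W'=TWT^+$ with $T\in GL_N(\mathbb C[k])$. A weight is *irreducible* if it is not equivalent to a direct sum of smaller ones. A *difference operator* is a finite sum $P(k)\mapsto\sum_\alpha P(k-\alpha)C_\alpha(k)$ with polynomial matrices $C_\alpha$.

Consider the graph on $\{1,\dots,d\}$ in which $i$ and $j$ are joined when $Z_{ij}\ne0$. Let $r$ be the number of its connected components on which $c$ vanishes identically.

**Theorem 2.** *Let $S$ be admissible.*

1. *$W$ is the direct sum of $2^r$ irreducible weights of size $N/2^r$.*
2. *If $r=0$, the difference operators that have an adjoint on $\mathbb C[k]^N$ are exactly the polynomials in the operators (5.2) representing $a_i^+$ and $a_i$. Those for which $\mathcal P_mD=\Gamma_m\mathcal P_m$ for all $m$, with constant matrices $\Gamma_m$, are exactly the polynomials in the operators $\Delta_1,\dots,\Delta_d$ of (5.4).*
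3. *If $r=0$, the weight of another admissible element $S'$ is equivalent to $W$ if and only if $Q(x)=Q'(\omega_1x_1,\dots,\omega_dx_d)$ for some phases $\omega_i$.*

### 1.3. Matrix orthogonal polynomials and related work

The passage from higher-order recurrences to MOPs in one variable is due to Durán and Van Assche [3]. Discrete bispectral MOPs in one variable have more recently been constructed in [4, 5, 6]. The algebras in Theorem 2 are analogues of those studied by Casper and Yakimov [7] and, in the discrete case, in [4].

In several variables, the oscillator approach has been applied to particular subgroups. It gives the scalar Charlier, Krawtchouk and Meixner polynomials [8, 9, 10]. For general $S$, the $\psi_{n,k}$ are known to be values of multivariate Hermite polynomials whose degrees are $n$ and $k$ (see [11]). Our question concerns their dependence on $k$ as a variable.

Algebraically, one asks when $\mathbb C[x]e^Q$ is free of finite rank over the number operators. In one variable, Grantcharov and Nguyen [12] proved this for every non-constant polynomial exponent by comparing degrees. In several variables it can fail, and leading terms alone do not decide it.

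The idea of computing such ranks as Euler characteristics is due to Loeser and Sabbah [13] (see also [14]). The generic value $2^d$ is the normalized volume of the Newton polytope of $Q$, as expected from [15]. Principal minors also govern the Euler characteristics of the quadrics studied in [16]. To our knowledge, the criterion (1.3), the basis (1.4) and Theorem 2 are new.

### 1.4. Outline

Section 2 establishes (1.5) and the necessity of (1.3). The weight matrix and the degrees are obtained in Section 3. Sections 4 and 5 give the structural formulas by the method of [1], which completes the proof of Theorem 1. Theorem 2 is proved in Sections 6 and 7, and Section 8 presents examples. Concluding remarks follow, and an appendix collects the algebraic facts that are used.

## 2. Reduction of the matrix elements

Let $M=\mathbb C[x]\Omega$. For $f\in M$, write $f(k)=\langle k|f\rangle$, and let $\deg f$ be the degree of the polynomial $f/\Omega$.

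Each $b_i^+$ raises the degree by at most one. The orthonormal vectors $S|n\rangle=(b^+)^n\Omega/\sqrt{n!}$ with $|n|\le s$ therefore have degree at most $s$. By counting dimensions, they span all elements of degree at most $s$. Hence the $S|n\rangle$ form a basis of $M$, and $\deg S|n\rangle=|n|$.

Since $(\theta_if)(k)=k_if(k)$, we must describe $M$ as a module over $\mathbb C[\theta]=\mathbb C[\theta_1,\dots,\theta_d]$. Put $v_I=x^I\Omega$ for every $I$, so that $\Psi_I(k)=v_I(k)$ when $I$ is regular. For $i\in I$, differentiation gives
$$\theta_iv_{I\setminus i}=(Zx+c)_i\,v_I. \tag{2.1}$$

### 2.1. Generators

Let $\nu(I)=\dim\ker Z_I$, and take $u\in\ker Z_I$, extended by zero outside $I$. We claim that
$$\begin{aligned}
i\in I,\ u_i\neq0\quad&\Longrightarrow\quad\nu(I\setminus i)=\nu(I)-1,\\
j\notin I,\ (Zu)_j\ne0\quad&\Longrightarrow\quad\nu(I\cup j)=\nu(I)-1.
\end{aligned}\tag{2.2}$$

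In the first case, column $i$ of $Z_I$ is a combination of the other columns, and by symmetry the same holds for row $i$. Deleting both preserves the rank.

In the second case, let $w+te_j\in\ker Z_{I\cup j}$, with $w$ supported in $I$. Then $0=u^TZ(w+te_j)=t(Zu)_j$, so $t=0$. Thus $\ker Z_{I\cup j}$ is the proper hyperplane $(Zw)_j=0$ of $\ker Z_I$. This proves (2.2).

Multiplying (2.1) by $u_i$ and summing over $i\in I$ yields
$$(u^Tc)\,v_I=\sum_{i\in I}u_i\theta_iv_{I\setminus i}-\sum_{j\notin I}(Zu)_j\,v_{I\cup j}. \tag{2.3}$$

Assume that $S$ is admissible. Since $\operatorname{im}Z_I$ is the annihilator of $\ker Z_I$, each non-regular $I$ admits a $u\in\ker Z_I$ with $u^Tc\neq0$. The right-hand side of (2.3) involves both smaller and larger sets, but by (2.2) all those that contribute have nullity $\nu(I)-1$. By induction on $\nu$, every $v_I$ belongs to the $\mathbb C[\theta]$-module $M_0$ generated by the regular ones.

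Now let $I$ be regular. For $j\notin I$ we have $x_jv_I=v_{I\cup j}$. For $j\in I$, solving (2.1) gives
$$x_jv_I=\sum_{i\in I}(Z_I^{-1})_{ji}\Big(\theta_iv_{I\setminus i}-c_iv_I-\sum_{l\notin I}Z_{il}\,v_{I\cup l}\Big). \tag{2.4}$$
In both cases $x_jv_I\in M_0$. Because $x_jp(\theta)=p(\theta-e_j)x_j$, it follows that $x_jM_0\subset M_0$. As $\Omega\in M_0$, we conclude that $M_0=M$.

### 2.2. Independence

We next compute, for arbitrary $S$, the Euler characteristic $\chi(\theta;M)$ of the Koszul complex of $\theta_1,\dots,\theta_d$ on $M$ (Appendix A.1).

Let $M_I$ be the image of $M$ under the restriction $x_j=0$, $j\notin I$. It is the module $M$ attached to $(Z_I,c_I)$. Apply (A.1) to each product $\theta_i=x_i\partial_i$, and then (A.2) to the operators $x_j$. This gives
$$\chi(\theta;M)=\sum_I\chi\big((\partial_i)_{i\in I},(x_j)_{j\notin I};M\big)=\sum_I\chi\big((\partial_i)_{i\in I};M_I\big),$$
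provided that the last Euler characteristics are defined.

The complex in the last sum is the de Rham complex of $M_I$, so we may diagonalize $Z_I$ by a linear change of variables. It then becomes a tensor product of two-term complexes
$$\frac{d}{dy}+\lambda y+\gamma:\ \mathbb C[y]\longrightarrow\mathbb C[y].$$
There are three cases:

- If $\lambda\ne0$, the map is injective with one-dimensional cokernel, and $\chi=1$.
- If $\lambda=0\neq\gamma$, it is bijective, and $\chi=0$.
- If $\lambda=\gamma=0$, it is surjective with one-dimensional kernel, and $\chi=-1$.

There are $\nu(I)$ factors with $\lambda=0$. They all have $\gamma=0$ exactly when $c_I\in\operatorname{im}Z_I$. Therefore
$$\chi(\theta;M)=\sum_{I:\ c_I\in\operatorname{im}Z_I}(-1)^{\nu(I)}. \tag{2.5}$$

For admissible $S$ this sum equals $N$. The module $M$ is then finitely generated, so its rank is $N$ by (A.3). The surjection $\mathbb C[\theta]^N\to M$ of Subsection 2.1 has a torsion-free kernel of rank zero, and is therefore bijective:
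$$M=\bigoplus_{I\ \mathrm{regular}}\mathbb C[\theta]\,v_I\ \cong\ \mathbb C[\theta]^N. \tag{2.6}$$

We henceforth identify a row $P$ with the vector $f=\sum_IP_I(\theta)v_I$, for which $f(k)=P(k)\Psi(k)$. Taking for $P_n$ the row of $S|n\rangle$ proves (1.5) and its uniqueness, and shows that the $P_n$ form a basis of $\mathbb C[k]^N$. A module of rank $N$ cannot lie in a module with fewer than $N$ generators, so $N$ is minimal.

### 2.3. Necessity of the condition

Suppose that finitely many functions suffice. Since $\mathbb C[\theta]$ is Noetherian, $M$ is finitely generated. Each $M_I$ is then finitely generated over $\mathbb C[\theta_i:i\in I]$, because restriction commutes with these $\theta_i$ and kills $\theta_jM$ for $j\notin I$.

Assume that (1.3) fails, and let $I$ be a minimal set for which it does. Replacing $M$ by $M_I$, we may take $I=\{1,\dots,d\}$. Choose $u\in\ker Z$ and $i$ with $u_i\ne0$, and put $J=I\setminus i$.

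The equation $Zy=c$ has a solution, and by adding a multiple of $u$ we can arrange that $y_i=0$. Thus $c_J\in\operatorname{im}Z_J$. By minimality, $J$ is regular and $(Z_J,c_J)$ is admissible. According to (2.6), the restriction of $v_J$ belongs to a free basis of $M_J$. Consequently
$$v_J\notin\textstyle\sum_l\theta_lM. \tag{2.7}$$

Consider now the quotients $M(k)=M/\sum_l(\theta_l-k_l)M$, as in the weighting construction of [17]. The operators $x_j$ and $\partial_j$ induce maps between $M(k)$ and $M(k+e_j)$, and both composites equal $k_j+1$. So $\dim M(k)$ is constant on $\mathbb N^d$.

A finitely generated module is free over a non-empty Zariski open set, and such a set meets $\mathbb N^d$. Hence $\dim M(0)=\operatorname{rank}M$. By Nakayama's lemma, the localization of $M$ at $\theta=0$ is free.

Since $u^Tc=0$, relation (2.3) reads $\sum_lu_l\theta_lv_{I\setminus l}=0$. Expand it in a basis of the localization and take the terms linear in $\theta$. They show that each $u_lv_{I\setminus l}$ vanishes in $M(0)$. For $l=i$ this contradicts (2.7). Thus $S$ is admissible.

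### 2.4. Arbitrary group elements

If rational coefficients are allowed, a count remains available without (1.3): *for every $S$, the maximal number of functions $k\mapsto\psi_{n,k}$ that are linearly independent over $\mathbb C[k]$ is the sum (2.5).* This will not be used later.

To see it, pass from $M$ to $\widetilde M=\mathbb C[x^{\pm1}]\Omega$ by inverting one variable at a time. On the $j$-th successive quotient, $\theta_j$ is locally finite with negative integer eigenvalues. That quotient is thus a torsion module on which $\theta_j$ is bijective, and it contributes neither to the rank nor to $\chi$. The module $\widetilde M$ is a rank-one connection on the torus, hence holonomic. The theorem of Loeser and Sabbah stated in Appendix A.1 now gives the claim.

From here on, $S$ is admissible.

## 3. Weight matrix

Under the identification (2.6), the scalar product of $M$ becomes
$$(P,P')=\sum_{k\in\mathbb N^d}P(k)W(k)P'(k)^+.$$
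As in [1], each matrix $W(k)$ has rank at most one. The form is nevertheless positive definite on $\mathbb C[k]^N$, by (2.6). The unitarity of $S$ gives
$$(P_n,P_{n'})=\delta_{nn'},\qquad\sum_k\mathcal P_m(k)W(k)\mathcal P_{m'}(k)^+=\delta_{mm'}\mathbb 1_N. \tag{3.1}$$

Let $H_k$ be the multivariate Hermite polynomials defined by $e^{Q(x)}=\sum_kH_kx^k/k!$. Then (1.4) gives explicitly
$$W_{IJ}(k)=|\psi_{0,0}|^2\,\frac{k^Ik^J}{k!}\,H_{k-e_I}\overline{H_{k-e_J}}. \tag{3.2}$$
We also record that $f(k)$ decays exponentially for every $f\in M$. Indeed, the function $x\mapsto f(tx)$ has finite Bargmann norm when $t^2\|Z\|<1$, so $\sum_kt^{2|k|}|f(k)|^2<\infty$ for some $t>1$.

Let us turn to the degrees. Each $\theta_i$ raises $\deg$ by at most two, so $\deg f\le\delta(f)$.

Conversely, (2.3) shows that $\delta(v_J)\le|J|+1$ when $\nu(J)=1$. If $I$ is regular, the sets $I\setminus i$ and $I\cup l$ have nullity at most one. The formulas for $x_jv_I$ in Subsection 2.1 therefore give $\delta(x_jv_I)\le|I|+2$, and $\delta(x_jv_I)\le|I|+1$ when all sets are regular. So $x_j$ raises $\delta$ by at most two in general, and by at most one when $N=2^d$. It follows that
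$$|n|\le\delta(P_n)\le2|n|,\qquad\delta(P_n)=|n|\ \text{ if }N=2^d. \tag{3.3}$$
The row $P_n$ is orthogonal to every row of weighted degree less than $|n|$. When $N=2^d$, it is thus orthogonal to all rows of lower weighted degree than its own.

## 4. Recurrence relations

Expanding $\theta_iS|n\rangle$ in the basis $S|n'\rangle$ and using (2.6), we obtain the polynomial identities
$$k_iP_n(k)=\sum_{n'}\langle n'|S^{-1}a_i^+a_iS|n\rangle\,P_{n'}(k),\qquad i=1,\dots,d. \tag{4.1}$$
The operator $S^{-1}a_i^+a_iS$ is Hermitian and quadratic in $a,a^+$. Hence only indices with $\sum_j|n'_j-n_j|\le2$ occur.

Let $\mathbf P_s$ be the matrix formed by the rows $P_n$ with $|n|\in\{2s,2s+1\}$. Then (4.1) takes the three-term form
$$k_i\mathbf P_s=A_{s+1,i}\mathbf P_{s+1}+B_{s,i}\mathbf P_s+A_{s,i}^+\mathbf P_{s-1},\qquad B_{s,i}^+=B_{s,i}. \tag{4.2}$$
For $d=1$ this is the recurrence relation of [1].

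## 5. Ladder operators, difference equations and Rodrigues' formula

Define $N\times N$ polynomial matrices $\mathcal A_j$ and $\mathcal B_j$ by
$$x_jv_I=\sum_J\mathcal A_j(\theta)_{IJ}\,v_J,\qquad\partial_jv_I=\sum_J\mathcal B_j(\theta)_{IJ}\,v_J, \tag{5.1}$$
where $I$ and $J$ are regular. The first is computed from (2.3) and (2.4). The second then follows from
$$\partial_jv_I=(\theta_j+1)v_{I\setminus j}\quad(j\in I),\qquad\partial_jv_I=(Zx+c)_jv_I\quad(j\notin I).$$
On rows, $a_j^+$ and $a_j$ act as the right difference operators
$$(P\mathsf X_j)(k)=P(k-e_j)\mathcal A_j(k),\qquad(P\mathsf D_j)(k)=P(k+e_j)\mathcal B_j(k). \tag{5.2}$$

By (1.1), $b_i$ and $b_i^+$ are represented by
$$L_i=\sum_jU_{ij}\Big(\mathsf D_j-\sum_lZ_{jl}\mathsf X_l-c_j\Big),\qquad R_i=\sum_j\bar U_{ij}\Big(\mathsf X_j-\sum_l\bar Z_{jl}\mathsf D_l-\bar c_j\Big).$$
Since $b_iS=Sa_i$ and $b_i^+S=Sa_i^+$, we have
$$P_nL_i=\sqrt{n_i}\,P_{n-e_i},\qquad P_nR_i=\sqrt{n_i+1}\,P_{n+e_i}. \tag{5.3}$$

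The operators $\Delta_i=L_iR_i$ represent $b_i^+b_i$. They commute, are symmetric with respect to $W$, and involve at most two unit shifts in each term. From (5.3) we get the difference equations
$$P_n\Delta_i=n_iP_n,\qquad i=1,\dots,d. \tag{5.4}$$
Iterating the raising relations gives the Rodrigues formula
$$P_n=\frac1{\sqrt{n!}}\,(1,0,\dots,0)\,R_1^{n_1}\cdots R_d^{n_d}, \tag{5.5}$$
where the first component corresponds to $I=\emptyset$. Theorem 1 is now proved.

## 6. Irreducibility of the weight matrix

For $\alpha\in\mathbb Z^d$, let $\mathcal F_\alpha$ be the space of operators $X:M\to M$ that satisfy $[\theta_i,X]=\alpha_iX$ for all $i$ and have an adjoint $X^+:M\to M$. On rows, such an operator has the form $P(k)\mapsto P(k-\alpha)C(k)$. Decompositions of $W$ are controlled by $\mathcal F_0$, which we shall compute.

### 6.1. Two preliminary observations

**(a)** *For $X\in\mathcal F_\alpha$ there is a function $\lambda$ on $\mathbb N^d$ such that*
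$$(Xf)(k)=\lambda(k)f(k-\alpha),\qquad f\in M. \tag{6.1}$$

Indeed, let $f,g\in M$ and let $p$ be a polynomial. The identity $\langle g|Xp(\theta)f\rangle=\langle X^+g|p(\theta)f\rangle$ reads
$$\sum_{k\in\mathbb Z^d}p(k-\alpha)\Big[\overline{g(k)}\,(Xf)(k)-\overline{(X^+g)(k-\alpha)}\,f(k-\alpha)\Big]=0.$$
The bracket decays exponentially, so its Fourier series is real analytic. All derivatives of this series vanish at the origin, and the bracket is therefore zero. For a given $k$, the choice $g=x^k\Omega$ has $g(k)\ne0$ and yields (6.1).

**(b)** *Let $M'=\mathbb C[x]e^{Q'}$, with $Q'$ as in (1.2), and let $\omega\in(\mathbb C^*)^d$. Suppose that a non-zero linear map $\phi:M'\to M$ satisfies*
$$\phi x_i=\omega_ix_i\phi,\qquad\phi\partial_i=\omega_i^{-1}\partial_i\phi. \tag{6.2}$$
*Then $Q'(\omega x)=Q(x)$, and $\phi$ is a multiple of the substitution $x\mapsto\omega x=(\omega_1x_1,\dots,\omega_dx_d)$.*

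Indeed, $g=\phi(e^{Q'})$ is non-zero and satisfies $\partial_ig=g\,\partial_i[Q'(\omega x)]$. Hence $g=Ce^{Q'(\omega x)}$. This belongs to $M$ only if $Q'(\omega x)=Q(x)$, and the first relation in (6.2) then determines $\phi$.

### 6.2. Operators of order zero

Let $G$ be the group of $\omega\in(\mathbb C^*)^d$ with $Q(\omega x)=Q(x)$. Condition (1.3) for $I=\{i\}$ says that $Z_{ii}\ne0$ or $c_i\ne0$, so $\omega_i=\pm1$. The remaining conditions are that $\omega_i=\omega_j$ when $Z_{ij}\neq0$, and $\omega_i=1$ when $c_i\ne0$. Thus $G\cong(\mathbb Z/2)^r$. The corresponding substitutions $\omega^\theta$ belong to $\mathcal F_0$.

Put $K=\mathbb C(\theta)$, $M_K=K\otimes_{\mathbb C[\theta]}M$ and $\mathcal E=K\mathcal F_0\subset\operatorname{End}_K(M_K)$. By (6.1), $\mathcal F_0$ is commutative and has no non-zero nilpotent elements. So $\mathcal E$ is a finite product of finite field extensions of $K$.

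The operators $x_i$ and $\partial_i$ extend semilinearly to $M_K$. They are bijective there, since $x_i\partial_i=\theta_i$ and $\partial_ix_i=\theta_i+1$. For $X\in\mathcal F_0$ we have
$$x_i^{-1}Xx_i=(\theta_i+1)^{-1}\partial_iXx_i\in\mathcal E,\qquad x_iXx_i^{-1}=x_iX\partial_i\,\theta_i^{-1}\in\mathcal E.$$
The maps $X\mapsto x_i^{-1}Xx_i$ thus define an action of $\mathbb Z^d$ on $\mathcal E$ by ring automorphisms that extend the translations of $\theta$.

A subgroup of finite index fixes all the primitive idempotents, and hence acts on each field factor. By Appendix A.2, each factor equals $K$. It follows that $\mathcal E$ is spanned over $K$ by its primitive idempotents. Their complex span is a representation of a finite quotient of $\mathbb Z^d$, so it has a basis of joint eigenvectors.

Let $\phi$ be such an eigenvector, with $x_i^{-1}\phi x_i=\omega_i\phi$. Since $\partial_i=x_i^{-1}\theta_i$, it satisfies (6.2) on $M_K$. We claim that it preserves $M$.

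The module $M$ is simple over the Weyl algebra, because the operators $\partial_i-(Zx+c)_i$ differentiate the polynomial factor. By (6.2), $\phi(M)$ is also a simple submodule of $M_K$. Clearing denominators shows that $\phi(M)\cap M\ne0$, so $\phi(M)=M$.

By (b), $\omega\in G$ and $\phi$ is a multiple of $\omega^\theta$. We have shown that $\mathcal E$ is spanned over $K$ by the $\omega^\theta$, $\omega\in G$.

Decompose $M=\bigoplus_\varepsilon M^\varepsilon$ according to the characters $\varepsilon$ of $G$, with orthogonal projections $\Pi_\varepsilon$. The module $M^\varepsilon$ is free on those regular $v_I$ for which $\omega^I=\varepsilon(\omega)$ on $G$. An element of $\mathcal F_0$ acts on it as a scalar in $K$, and a scalar that preserves a non-zero free module is a polynomial. Therefore
$$\mathcal F_0=\bigoplus_\varepsilon\mathbb C[\theta]\,\Pi_\varepsilon. \tag{6.3}$$

### 6.3. The blocks of the weight

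We have $\Psi_I(k)=0$ unless $\omega^k=\omega^I$ for all $\omega\in G$. Hence $W$ is block diagonal, with one block for each $\varepsilon$. The semilinear bijections $x_i$ permute the spaces $KM^\varepsilon$ transitively, so all $2^r$ blocks have size $N/2^r$.

If a block were reducible, $M^\varepsilon$ would be the orthogonal sum of two non-zero $\mathbb C[\theta]$-submodules. The projection onto one of them would belong to $\mathcal F_0$, contrary to (6.3). This proves part 1 of Theorem 2.

## 7. The algebra of difference operators

We now assume that $r=0$, so that $\mathcal F_0=\mathbb C[\theta]$.

### 7.1. Operators with an adjoint

Write $\alpha=\alpha^+-\alpha^-$, with $\alpha^\pm\in\mathbb N^d$ of disjoint supports, and set $E_\alpha=x^{\alpha^+}\partial^{\alpha^-}$. Then $E_{-\alpha}E_\alpha=q(\theta)$, where
$$q(k)=\prod_{\alpha_i>0}(k_i+1)\cdots(k_i+\alpha_i)\prod_{\alpha_i<0}k_i(k_i-1)\cdots(k_i+\alpha_i+1).$$

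Let $X\in\mathcal F_\alpha$. By (6.3) there are polynomials $p,\tilde p$ with $E_{-\alpha}X=p(\theta)$ and $XE_{-\alpha}=\tilde p(\theta)$. Evaluating $E_{-\alpha}XE_{-\alpha}$ in two ways gives $p(k)=\tilde p(k+\alpha)$. Recall that for each $k\in\mathbb N^d$ some $f\in M$ has $f(k)\neq0$.

- If $\alpha_i<0$, then $E_{-\alpha}$ has the factor $x_i^{|\alpha_i|}$ on the left. So $p$ vanishes at all $k\in\mathbb N^d$ with $k_i<|\alpha_i|$.
- If $\alpha_i>0$, then (6.1) shows that $\tilde p$ vanishes at all $k\in\mathbb N^d$ with $k_i<\alpha_i$. So $p$ vanishes on the hyperplanes $k_i=-1,\dots,-\alpha_i$.

Thus $q$ divides $p$. As $E_{-\alpha}$ is injective on $M$, we get $X=E_\alpha\,(p/q)(\theta)$. That is,
$$\mathcal F_\alpha=E_\alpha\,\mathbb C[\theta]. \tag{7.1}$$

If a difference operator $D$ has an adjoint, so does each of its terms, since these are linear combinations of $D$ and its iterated commutators with the $\theta_i$. By (7.1), $D$ is a polynomial in the $a_i,a_i^+$. The converse is clear.

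### 7.2. Operators with the polynomials as eigenfunctions

Suppose that $\mathcal P_mD=\Gamma_m\mathcal P_m$ for all $m$. Then $D$ preserves the span of the rows of each $\mathcal P_m$. These spans are finite-dimensional and mutually orthogonal, and their sum is $M$. So $D$ has an adjoint, and it is a polynomial in $a,a^+$, or equivalently in $b,b^+$:
$$D=\sum_\beta(b^+)^{\beta^+}b^{\beta^-}p_\beta(b_1^+b_1,\dots,b_d^+b_d).$$
When $n+\beta\in\mathbb N^d$, the term of index $\beta$ sends $P_n$ to $p_\beta(n)P_{n+\beta}$ times a non-zero constant.

Let $\beta_i\ne0$. Take $n$ with large components, and with $n_i\equiv-1\pmod{N_i}$ if $\beta_i>0$, or $n_i\equiv0\pmod{N_i}$ if $\beta_i<0$. Then $P_n$ and $P_{n+\beta}$ are rows of different matrices $\mathcal P_m$, so $p_\beta(n)=0$. These $n$ are Zariski dense, whence $p_\beta=0$. Only $\beta=0$ remains, and together with (5.4) this proves part 2 of Theorem 2.

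### 7.3. Equivalent weights

If $W'=TWT^+$, the map $P\mapsto PT$ defines a $\mathbb C[\theta]$-linear isometric bijection $\phi:M'\to M$. Then $\phi x_i\phi^{-1}\in\mathcal F_{e_i}$, and by (7.1) it equals $x_ip_i(\theta)$ for a polynomial $p_i$. Taking adjoints gives $\phi\partial_i\phi^{-1}=\bar p_i(\theta)\partial_i$.

The relation $\partial_ix_i=\theta_i+1$ now forces $\bar p_ip_i=1$. So $p_i$ is a constant phase $\omega_i$, and observation (b) gives $Q(x)=Q'(\omega x)$.

Conversely, if this identity holds, then $H_k=\omega^kH'_k$ and $|\psi_{0,0}|=|\psi'_{0,0}|$. By (3.2), the weights are related by a constant diagonal matrix $T$. This completes the proof of Theorem 2.

## 8. Special cases

### 8.1. One mode

For $S=e^{va-\bar va^+}e^{(wa^2-\bar w(a^+)^2)/2}$, one has $|Z|=\tanh|w|$, and $c=0$ exactly when $v=0$. If $w\ne0$, then $N=2$, and $\Psi(k)$ differs from the vector $(\psi_{0,k},\psi_{1,k})^T$ of [1] by a constant triangular matrix. The MOPs of [1] are thus recovered.

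Theorem 2 adds that for $vw\neq0$ their weight is irreducible, and that the difference operator found in [1] generates all those having them as eigenfunctions. For $v=0\neq w$, the two blocks are the two Meixner families of [1].

### 8.2. No squeezing and generic squeezing

If $Z=0$, admissibility means that all $c_i\ne0$. Then $N=1$, $W$ is a product of Poisson weights, and one obtains the multivariate Charlier polynomials [8]. The upper bound in (3.3) is attained in this case.

For generic $(Z,c)$, the weight is irreducible of size $2^d$. By part 3 of Theorem 2, it has $d(d+2)$ essential real parameters. It is not equivalent to a tensor product of weights with fewer modes, since such products correspond to block diagonal $Z$. In particular, two modes give an eight-parameter family of irreducible $4\times4$ weights.

### 8.3. Irreducible weights of every size

Let $d\ge2$ and $Z_{ij}=\tau$ for all $i,j$, with $0<\tau<1/d$. The regular sets are $\emptyset$ and the singletons, so $N=d+1$. Condition (1.3) says that the $c_i$ are distinct. Then $r=0$, and the weight is irreducible. It is given by (3.2) with
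$$H_k=\frac1{\sqrt{2\pi}}\int_{\mathbb R}e^{-t^2/2}\prod_i(c_i+\sqrt\tau\,t)^{k_i}\,dt,$$
which are, up to scaling, multiple Hermite polynomials [18].

Relation (2.3) becomes $(c_i-c_j)v_{\{i,j\}}=\theta_iv_{\{j\}}-\theta_jv_{\{i\}}$. For $d=2$ and $\gamma=c_1-c_2$, one finds for instance
$$\mathcal A_1(k)=\begin{pmatrix}0&1&0\\ k_1/\tau&\ k_2/\gamma-c_1/\tau\ &-k_1/\gamma\\0&-k_2/\gamma&k_1/\gamma\end{pmatrix}.$$
When $c_1=c_2$, Theorem 1 shows that no other choice of finitely many functions restores a polynomial description.

## 9. Concluding remarks

We have found which elements of the Jacobi group have matrix elements given by matrix orthogonal polynomials on $\mathbb N^d$, and what the minimal size is. Both answers are read off from the principal submatrices of $Z$ and the vector $c$. The same data determine the decomposition of the weight and, in the irreducible case, its equivalence class.

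Non-admissible elements with a conserved quantity may still produce polynomials in fewer variables on each eigenspace of that quantity. The Krawtchouk and Meixner families of [9, 10] arise in this way. We have not classified these restricted systems, and the reduction of Section 2 offers a possible starting point for doing so.

## Appendix. Algebraic facts

### A.1. Koszul complexes [19]

For commuting endomorphisms $T=(T_1,\dots,T_d)$ of a vector space $V$, let $H_j(T;V)$ be the Koszul homology. When it is finite-dimensional, put $\chi(T;V)=\sum_j(-1)^j\dim H_j(T;V)$. The order of the $T_i$ is immaterial. With $T'=(T_2,\dots,T_d)$, there are exact sequences
$$0\to\operatorname{coker}\big(T_1|H_j(T';V)\big)\to H_j(T;V)\to\ker\big(T_1|H_{j-1}(T';V)\big)\to0.$$

Thus $\chi(T;V)$ is defined exactly when $T_1$ has finite-dimensional kernel and cokernel on each $H_j(T';V)$. It is then the alternating sum of the indices $\dim\operatorname{coker}-\dim\ker$. Indices add under composition. So if $A$ and $B$ commute with $T'$, though not necessarily with each other,
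$$\chi(AB,T';V)=\chi(A,T';V)+\chi(B,T';V) \tag{A.1}$$
whenever the right-hand side is defined.

If $T_1$ is injective, then
$$H_j(T;V)\cong H_j(T';V/T_1V). \tag{A.2}$$

If $V$ is a finitely generated $\mathbb C[\theta]$-module, then $H_j(\theta;V)=\operatorname{Tor}_j(V,\mathbb C)$, and a finite free resolution gives
$$\chi(\theta;V)=\operatorname{rank}V=\dim_{\mathbb C(\theta)}\mathbb C(\theta)\otimes_{\mathbb C[\theta]}V. \tag{A.3}$$

The theorem of Loeser and Sabbah [13, 14] states that (A.3) also holds, with $\theta_i=x_i\partial_i$, for every holonomic module over the algebraic differential operators on $(\mathbb C^*)^d$. It is used only in Subsection 2.4.

### A.2. Extensions stable under translations

*Let $L$ be a finite field extension of $\mathbb C(\theta_1,\dots,\theta_d)$. If the translations by a finite-index subgroup of $\mathbb Z^d$ extend to automorphisms of $L$, then $L=\mathbb C(\theta_1,\dots,\theta_d)$.*

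For $d=1$ this is classical in difference Galois theory [20], and the same argument applies. The normalization of $\mathbb C^d$ in $L$ is a finite irreducible cover. Its branch locus is a proper algebraic subset that is stable under the given translations. Every orbit of these translations is Zariski dense, so the branch locus is empty. Since $\mathbb C^d$ is simply connected, the cover has degree one.
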